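\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On Minimal Quasinormal Subgroups of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgroup is called quasinormal if it permutes with every subgroup. Maximal quasinormal subgroups are normal, but the structure of the minimal ones has remained unknown. We prove that a minimal quasinormal subgroup of a finite group is either normal or an elementary abelian $p$-group. If it is not normal, then it has order $p$, or $p$ is odd and it has index $p$ in its normal closure. For every odd $p$, the second possibility occurs with arbitrarily large rank.

\medskip
\noindent{\bf Keywords} quasinormal subgroups, permutable subgroups, finite $p$-groups

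\noindent{\it 2020 Mathematics subject classification:} 20D15, 20D30, 20D35.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

A subgroup $H$ of a group $G$ is called quasinormal, or permutable, if $HK=KH$ for all subgroups $K$ of $G$. In 1939, Ore \cite{Ore} proved that quasinormal subgroups of finite groups are subnormal. In 1962, It\^o and Sz\'ep \cite{IS} proved that they are nilpotent modulo their cores. In 1973, Maier and Schmid \cite{MS} sharpened this as follows.

\begin{thm}\label{MS}
A core-free quasinormal subgroup of a finite group $G$ is contained in the hypercenter $Z_\infty(G)$.
\end{thm}

This reduces most questions on quasinormal subgroups of finite groups to $p$-groups, where the situation is complicated. Thompson \cite{Tho} found a non-abelian core-free quasinormal subgroup, and Stonehewer \cite{St74} showed that the derived length of such subgroups is unbounded. Berger and Gross \cite{BG} constructed universal examples among the $p$-groups $H\gen{x}$ with $H$ core-free and quasinormal.

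A minimal quasinormal subgroup is one that is minimal among the non-trivial quasinormal subgroups. Stonehewer \cite{St10} drew attention to the problem of describing these subgroups. The first questions are whether a non-normal one has prime order, or prime exponent, or is at least abelian.

The earlier results concern special cases. Stonehewer and Zacher \cite{SZ} proved that if $A$ is an abelian quasinormal subgroup, then $A^n$ is quasinormal whenever $n$ is odd or divisible by $4$. Cossey and Stonehewer \cite{CS1} found composition series of quasinormal subgroups through such an $A$ in a $p$-group of the form $A\gen{x}$. Inside a non-abelian quasinormal subgroup, however, other quasinormal subgroups can be scarce. They showed in \cite{CS2} that, in the Berger--Gross group with $p$ odd and $\exp(H)=p^d$, the non-trivial quasinormal subgroups contained in $H$ have exponent $p$, $p^{d-1}$ or $p^d$. So one cannot reach exponent $p$ by lowering the exponent one step at a time.

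In this paper, we answer the above questions for all finite groups. If $H\neq 1$ is a core-free quasinormal subgroup of exponent $p^d$ in a finite $p$-group $G$, we prove that $H\cap\mho_{d-1}(H^G)$ is a non-trivial elementary abelian quasinormal subgroup (Theorem \ref{main}). We deduce that every non-normal minimal quasinormal subgroup of a finite group is an elementary abelian $p$-group, and that it has order $2$ if $p=2$ (Theorem \ref{minimal}). For odd $p$, its rank is unbounded (Theorem \ref{example}).

\section{Preliminaries}

For $H\le G$, we write $H_G$ for the core and $H^G$ for the normal closure of $H$. We write $H^{\gen{g}}$ for the subgroup generated by the conjugates of $H$ under the powers of $g$. Our commutators are $[x,y]=x^{-1}x^y$ and $[x,{}_ky]=[x,y,\dots,y]$, with $k$ copies of $y$. For a $p$-group $G$, we put $\mho_k(G)=\gen{x^{p^k}\mid x\in G}$.

A subgroup $H$ is quasinormal in $G$ if and only if $H\gen{g}$ is a subgroup for all $g\in G$. Conjugates and products of quasinormal subgroups are quasinormal. We often use Dedekind's law without comment. For instance, if $H$ is quasinormal, $H\le V$ and $g$ normalizes $V$, then
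\begin{equation}\label{ded}
H^g\le H\gen{g}\cap V=H(\gen{g}\cap V).
\end{equation}

The next three lemmas are essentially known; see \cite{Gro}, \cite[Chapter 7]{LS} and \cite{Sch}. In particular, a series of the kind in Lemma \ref{series} underlies the theorem of Napolitani and Stonehewer on the ascendancy of quasinormal subgroups. We give proofs of the forms that we need.

\begin{lem}\label{basic}
Let $H$ be a quasinormal subgroup of a finite $p$-group $G$, and let $g\in G$.

{\rm (1)} The subgroups between $H$ and $H\gen{g}$ are the subgroups $H\gen{g^{p^i}}$. In particular, they form a chain, and $H^{\gen{g}}$ is one of them.

{\rm (2)} If $g^p\in H$, or if $p=2$ and $g^4\in H$, then $g$ normalizes $H$.

{\rm (3)} If $H\gen{g}$ is quasinormal in $G$, then so is every $H\gen{g^{p^i}}$.
\end{lem}

\begin{proof}
(1) This is Dedekind's law.

(2) Subgroups of index $p$ are normal, so we may assume that $p=2$ and $|H\gen{g}:H|=4$. Suppose that $H$ is not normal in $H\gen{g}$. Then $H\gen{g}$ acts on the cosets of $H$ as a dihedral group of order $8$, and $H$ maps onto a non-normal subgroup of order $2$. Such a subgroup is not quasinormal, a contradiction.

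(3) Let $B=H\gen{g}$ and $B_1=H\gen{g^p}$. We may assume that $B\neq H$, and it suffices to show that $B_1\gen{x}$ is a subgroup for all $x\in G$. This is clear if $H\gen{x}=B\gen{x}$. Otherwise, let $Y$ be a maximal subgroup of $B\gen{x}$ containing $H\gen{x}$. Then $Y\cap B$ contains $H$ and has index $p$ in $B$. By (1), $Y\cap B=B_1$. Hence $Y=B_1\gen{x}$.
\end{proof}

Let $L$ be a quasinormal subgroup of a finite $p$-group $G$. A {\it cover} of $L$ is a quasinormal subgroup of $G$ in which $L$ has index $p$. We write $L\prec V$ if $V$ is generated by $L$ and some set of covers of $L$. In this case $V$ is also quasinormal in $G$.

\begin{lem}\label{cover}
Suppose that $L\prec V$ in a finite $p$-group $G$.

{\rm (1)} $L\unlhd V$, and $V/L$ is elementary abelian.

{\rm (2)} If $x\in G$ normalizes $V$, then $[V,x]\le L(\gen{x}\cap V)$.

{\rm (3)} If $V\prec Y$ and $x\in Y$, then $[V,x]\le L\gen{x^p}$.
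\end{lem}

\begin{proof}
(1) Every cover of $L$ normalizes $L$. If $A$ and $B$ are distinct covers, then $AB/L$ has order $p^2$ and so is abelian. The assertion follows.

(2) The subgroup $U=L\gen{x}\cap V=L(\gen{x}\cap V)$ is normalized by $x$ and by $V$. Let $A\le V$ be a cover of $L$. Then $AU=A\gen{x}\cap V$ is normalized by $x$. Since $|AU/U|\le p$, the $p$-element $x$ centralizes $AU/U$. These subgroups generate $V/U$, so $x$ centralizes $V/U$.

(3) For $x\in V$, use (1). Otherwise $x$ normalizes $V$ and $\gen{x}\cap V=\gen{x^p}$, so (2) applies.
\end{proof}

\begin{lem}\label{series}
Let $H\neq 1$ be a core-free quasinormal subgroup of a finite $p$-group $G$, and let $p^d$ be the largest of the indices $|H^{\gen{g}}:H|$, $g\in G$. Then there is a series
$$H=H_0\prec H_1\prec\dots\prec H_d=H^G,$$
and $\exp(H)=\exp(H^G)=p^d$.
\end{lem}

\begin{proof}
Since $H$ is not normal, $d\ge 1$. Let $B_j(g)$ be the largest subgroup between $H$ and $H^{\gen{g}}$ in which $H$ has index at most $p^j$. Since $H^{\gen{g}}$ is quasinormal, so is $B_j(g)$, by Lemma \ref{basic}. Let $H_j$ be the product of the $B_j(g)$, $g\in G$. Then $B_{j+1}(g)H_j$ is either $H_j$ or a cover of $H_j$. This gives the series.

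By Lemma \ref{cover} (1), $x^{p^j}\in H$ for all $x\in H_j$. Hence $\mho_d(H^G)\le H_G=1$. Now choose $g$ with $|H^{\gen{g}}:H|=p^d$. Some conjugate of $H$ under $\gen{g}$ contains an element $h\notin B_{d-1}(g)$. By Lemma \ref{basic} (1), $H\gen{h}=H^{\gen{g}}$. So $h$ has order at least $p^d$.
\end{proof}

A subgroup is called {\it modular} if it is a modular element of the subgroup lattice. Quasinormal subgroups are modular. The following part of a theorem of Schmidt is used only in Corollary \ref{modular}.

\begin{thm}{\rm (\cite[Theorem 5.1.14]{Sch})}\label{schmidt}
Let $H$ be a core-free modular subgroup of a finite group $G$. Then $G=S_1\times\dots\times S_r\times T$, with $r\ge 0$ and factors of pairwise coprime orders, and $H=Q_1\times\dots\times Q_r\times(H\cap T)$. Here each $S_i$ has a modular subgroup lattice, $Q_i\le S_i$ has prime order, and $H\cap T$ is quasinormal in $G$.
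\end{thm}

\section{Structure of minimal quasinormal subgroups}

We first study $p$-th powers along a series as in Lemma \ref{series}.

\begin{lem}\label{twostep}
Suppose that $L\prec V\prec Y$ in a finite $p$-group $G$, and let $x,y\in Y$. If $p=2$, suppose also that $y\in V$ or that $y$ is a square in $G$. Then
$$(xy)^p\in x^p\gen{y^p}L.$$
\end{lem}

\begin{proof}
Let $U=L\gen{y^p}$, a normal subgroup of $V$. By Lemma \ref{cover} (3), $[V,y]\le U$. Hence $U\unlhd V\gen{y}$, and $V\gen{y}/U$ is elementary abelian. So $N=\Phi(V\gen{y})$ is contained in $U$. Since $Y/V$ is abelian, both $V\gen{y}$ and $N$ are normal in $Y$.

Put $\delta=[y,{}_{p-1}x]\in V$. On the elementary abelian group $V\gen{y}/N$, the operator $1+x+\dots+x^{p-1}$ equals $(x-1)^{p-1}$. Therefore, for every integer $i$,
\begin{equation}\label{power}
(xy^i)^p=x^p(y^i)^{x^{p-1}}\cdots(y^i)^xy^i\equiv x^p\delta^i \pmod N.
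\end{equation}
It suffices to prove that $\delta\in U$.

\medskip

Case 1. $p$ is odd, or $y\in V$.

\medskip

In this case $\delta\in[V,x]$, and $[V,x]\le L\gen{x^p}$ by Lemma \ref{cover} (3). Suppose that $\delta\notin U$. Then $\delta\equiv x^{pa}\pmod U$ for some $a$ prime to $p$. Choose $i$ with $1+ia\equiv 0\pmod p$, and put $z=xy^i$. By (\ref{power}), $z^p\in U$. Now Lemma \ref{cover} (3) gives $[V,z]\le U$. Thus $y$ and $z$ normalize $U$ and centralize $V/U$, and hence so does $x=zy^{-i}$. It follows that $\delta\in[V,x]\le U$, a contradiction.

\medskip

Case 2. $p=2$ and $y=u^2\notin V$, where $u\in G$.

\medskip

Since $u^2\in Y$ and $u^4\in V$, Lemma \ref{basic} (2) shows that $u$ normalizes $Y$ and $V$. Since $u^2\notin V$, we have $u\notin Y$. Hence $\gen{u}\cap Y=\gen{y}$ and $\gen{u}\cap V=\gen{y^2}$. By Lemma \ref{cover} (2),
$$[V,u]\le U\qquad\mbox{and}\qquad [Y,u]\le V\gen{y}.$$
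The first inclusion shows that $U\unlhd V\gen{u}$ and that $V\gen{u}/U$ is abelian. The second gives $u^x=uw$ with $w\in V\gen{y}$, and so $w^2\in U$. Therefore
$$y^x=(uw)^2\equiv u^2w^2\equiv y\pmod U.$$
Thus $\delta=[y,x]\in U$.
\end{proof}

\begin{lem}\label{manystep}
Suppose that $H_0\prec H_1\prec\dots\prec H_j$ in a finite $p$-group $G$, where $j\ge 1$. Let $x,y\in H_j$ with $y^{p^{j-1}}\in H_0$. If $p=2$, suppose also that $y\in H_{j-1}$ or that $y$ is a square in $G$. Then
$$(xy)^{p^{j-1}}H_0=x^{p^{j-1}}H_0.$$
\end{lem}

\begin{proof}
We use induction on $j$. If $j=1$, then $y\in H_0$ and there is nothing to prove. Let $j\ge 2$ and $q=p^{j-2}$. By Lemma \ref{twostep}, $(xy)^p=x^py^{pi}v$ for some integer $i$ and some $v\in H_{j-2}$.

The three factors lie in $H_{j-1}$. We have $v^q\in H_0$ by Lemma \ref{cover} (1), and $(y^{pi})^q\in H_0$ by hypothesis. Moreover, $y^{pi}$ is a square if $p=2$. So the induction hypothesis applies to the pairs $(x^py^{pi},v)$ and $(x^p,y^{pi})$. It gives
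$$(xy)^{pq}H_0=(x^py^{pi}v)^qH_0=(x^py^{pi})^qH_0=x^{pq}H_0,$$
as required.
\end{proof}

\begin{thm}\label{main}
Let $H\neq 1$ be a core-free quasinormal subgroup of exponent $p^d$ in a finite $p$-group $G$, and let $W=\mho_{d-1}(H^G)$. Then $W$ is elementary abelian, and $H\cap W$ is a non-trivial quasinormal subgroup of $G$.
\end{thm}

\begin{proof}
Put $M=H^G$, $q=p^{d-1}$ and $K=H\cap W$. Let $H=H_0\prec\dots\prec H_d=M$ be the series of Lemma \ref{series}. By Lemma \ref{cover} (1), $W\le H_1$, and so $\Phi(W)\le H$. Since $\Phi(W)\unlhd G$, we get $\Phi(W)=1$. Also $K\ge\mho_{d-1}(H)\neq 1$.

Let $g\in G$. We must show that $K\gen{g}$ is a subgroup. Write $\gen{g}\cap M=\gen{c}$, and put $z=c^q\in W$.

\medskip

Case 1. $z\notin H$.

\medskip

By Lemma \ref{basic} (1), $H\gen{z}$ is the only subgroup of $H\gen{g}$ in which $H$ has index $p$. If $w\in W\cap H\gen{g}$, then $|H\gen{w}:H|\le p$, and so $w\in H\gen{z}$. Hence
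$$W\cap H\gen{g}=W\cap H\gen{z}=K\gen{z}.$$
Thus $g$ normalizes $K\gen{z}$, and $K\gen{g}=(K\gen{z})\gen{g}$ is a subgroup.

\medskip

Case 2. $z\in H$.

\medskip

Let $x\in M$. By Lemma \ref{cover} (2), $[x,g]\in\gen{c}H_{d-1}$. So
$$x^g=xyv,\qquad y\in\gen{c},\quad v\in H_{d-1}.$$
If $g\notin M$, then $c\in\gen{g^p}$. If $g\in M$, then we may take $y=1$, since $M/H_{d-1}$ is abelian. In either case $y$ is a $p$-th power in $G$. Furthermore, $y^q\in\gen{z}\le H$ and $v^q\in H$. Applying Lemma \ref{manystep} twice, we obtain
$$(x^q)^gH=(xyv)^qH=(xy)^qH=x^qH.$$
Hence $[x^q,g]\in H\cap W=K$. The elements $x^q$ generate the abelian normal subgroup $W$, so $[W,g]\le K$. In particular, $g$ normalizes $K$.
\end{proof}

\begin{lem}\label{elementary}
Let $H\neq 1$ be a core-free quasinormal subgroup of exponent $p$ in a finite $p$-group $G$. Then $H^G$ is elementary abelian, and $|H|=p$ or $|H^G:H|=p$.
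\end{lem}

\begin{proof}
By Theorem \ref{main} with $d=1$, $H^G$ is elementary abelian. By Lemma \ref{series}, the intersection of two distinct conjugates of $H$ has index $p$ in each of them. We apply the usual argument for such a family of subspaces.

Suppose that $|H^G:H|>p$. Choose a conjugate $H^t\neq H$, and put $D=H\cap H^t$ and $E=HH^t$. Then $E\neq H^G$. Let $A$ be any conjugate of $H$ not contained in $E$. The proper subgroup $A\cap E$ of $A$ contains the maximal subgroups $A\cap H$ and $A\cap H^t$, so all three coincide. Comparing orders, we get $A\cap E=D$.

Fix one such $A$. If $B\le E$ is a conjugate of $H$, then $A\cap B\le A\cap E=D$, and so $A\cap B=D$. Thus every conjugate of $H$ contains $D$. Hence $D=1$ and $|H|=p$.
\end{proof}

\begin{lem}\label{two}
Let $H\neq 1$ be a core-free quasinormal subgroup of exponent $2$ in a finite $2$-group $G$. Then $H$ contains a quasinormal subgroup of $G$ of order $2$.
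\end{lem}

\begin{proof}
By Lemma \ref{elementary}, $V=H^G$ is elementary abelian, and we may assume that $|V:H|=2$. Let $T\le V$ be a normal subgroup of $G$ of order $4$. Since $H_G=1$, the subgroup $K=H\cap T=\gen{k}$ has order $2$ and is not normal. So $T=\gen{k,z}$ with $z\in Z(G)\setminus H$, the subgroup $C=C_G(T)$ has index $2$, and $k^g=kz\notin H$ for all $g\notin C$.

Let $g\notin C$. Then $g$ does not normalize $H$. By (\ref{ded}), $\gen{g}\cap V=\gen{v}$ for an involution $v\notin H$. The same argument applies to every conjugate of $g$, so $v^t\notin H$ for all $t\in G$. Since $|V:H|=2$, it follows that $(vz)^t\in H$ for all $t$. Hence $vz\in H_G=1$. Thus $z\in\gen{g}$, and $K\gen{g}=T\gen{g}$ is a subgroup. Since $C$ centralizes $K$, we conclude that $K$ is quasinormal.
\end{proof}

\begin{thm}\label{minimal}
Let $H$ be a minimal quasinormal subgroup of a finite group $G$, and suppose that $H$ is not normal. Then $H^G$ is an elementary abelian $p$-group for some prime $p$, and one of the following holds:

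{\rm (1)} $|H|=p$;

{\rm (2)} $p$ is odd and $|H^G:H|=p$.
\end{thm}

\begin{proof}
By minimality, $H_G=1$. So $H\le Z_\infty(G)$ by Theorem \ref{MS}. Let $p$ divide $|H|$, let $Z$ be the Sylow $p$-subgroup of $Z_\infty(G)$, and let $P$ be a Sylow $p$-subgroup of $G$. Then $Z\le P$. The subgroup $O=O^p(G)$, which is generated by the $p'$-elements, centralizes $Z$, and $G=PO$.

We claim that a subgroup $K\le Z$ which is quasinormal in $P$ is quasinormal in $G$. Let $a$ and $b$ be the $p$-part and the $p'$-part of $g\in G$. Then $a\in P^t$ for some $t\in O$. Hence $K=K^t$ permutes with $\gen{a}$. Since $b$ centralizes $K\gen{a}$, the set $K\gen{g}=K\gen{a}\gen{b}$ is a subgroup. This proves the claim.

Now $H\cap Z=H\cap P$ is non-trivial, and it is quasinormal in $P$ by Dedekind's law. By the claim and minimality, $H\le Z$, and $H$ is a minimal quasinormal subgroup of $P$. Moreover, $H_P=H_G=1$ and $H^P=H^G$. By Theorem \ref{main}, $H$ has exponent $p$. The theorem now follows from Lemmas \ref{elementary} and \ref{two}.
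\end{proof}

We next show that case (2) cannot be omitted. In the construction we control the power structure of a $p$-group by means of high $p$-power terms of the Magnus expansion. This device was used by Wall \cite{Wal} and by Malestein and Putman \cite{MP}.

\begin{thm}\label{example}
Let $p$ be an odd prime and $n\ge 2$. Then some finite $p$-group has a non-normal minimal quasinormal subgroup which is elementary abelian of rank at least $(p-1)p^{n-2}$.
\end{thm}

\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_n$. Put $R=F'F^p$, $X=F/R$ and $B=R/R'R^p$. Then $R$ is free of finite rank, and $B$ is a finite $\F_pX$-module. Let $\F_p^X$ be the module of all functions $X\to\F_p$, with $X$ acting by translation. Let $\chi_i\in\F_p^X$ be the characteristic function of $C_i=\gen{x_iR}$.

Since $R'R^p\le F'F^{p^2}$, the image of $g^p$ in $B$ is non-zero for every $g\in F\setminus R$. Let $b_i$ be the image of $x_i^p$. Passing again to the abelian group $F/F'F^{p^2}$, we see that the lines $\F_pb_1,\dots,\F_pb_n$ lie in distinct $X$-orbits.

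Fix $i$, and let $e\in\F_p^X$ be the characteristic function of $\{1\}$. Consider the homomorphism $F\to\F_p^X\rtimes X$ with $x_i\mapsto(e,x_iR)$ and $x_j\mapsto(0,x_jR)$ for $j\neq i$. It induces a module homomorphism $B\to\F_p^X$ which takes $b_i$ to $\chi_i$. Hence the stabilizer of $b_i$ in $X$ fixes $\chi_i$.

Let $q$ be a power of $p$ which is at least the number of lines in $B$. Let $I$ be the augmentation ideal of $\F_pR$, and put $D_j=R\cap(1+I^j)$. Then $D_j\unlhd F$, and $F/D_j$ is a finite $p$-group. Since $R$ is free, $I^q/I^{q+1}\cong B^{\otimes q}$. The map $r\mapsto r-1$ embeds $D_q/D_{q+1}$ into $B^{\otimes q}$ as an $X$-module. If $r\in R$ has image $b$ in $B$, then $r^q-1=(r-1)^q$. So $r^q\in D_q$, and $r^q$ corresponds to $b^{\otimes q}$. We may therefore regard the span $S$ of all the tensors $b^{\otimes q}$ as a normal subgroup of $F/D_{q+1}$.

An element of the $p$-group $X$ which stabilizes a line of $B$ fixes it pointwise. Hence there is an $X$-invariant set $\mathcal{B}$ which contains $b_1,\dots,b_n$ and consists of one non-zero vector from each line. The tensors $b^{\otimes q}$, $b\in\mathcal{B}$, form a basis of $S$. Indeed, given $b\in\mathcal{B}$, we can choose $q$ linear forms on $B$ such that none of them vanishes at $b$, while each other member of $\mathcal{B}$ is a zero of one of them. Their tensor product is non-zero on $b^{\otimes q}$ and zero on the other tensors.

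Thus $S$ is a permutation module. Define a module homomorphism $\psi:S\to\F_p^X$ by
$$\psi(b_i^{\otimes q})=f_i:=1+\chi_i\qquad(1\le i\le n),$$
and by $\psi(b^{\otimes q})=1$ for all $b\in\mathcal{B}$ outside the orbits of the $b_i$. Here $1$ denotes the constant function. Since $p$ is odd, the function $\psi(b^{\otimes q})$ vanishes nowhere for every non-zero $b\in B$.

Let $G=(F/D_{q+1})/\ker\psi$. We identify $V=S/\ker\psi$ with $\psi(S)$, and we use the same letters for elements of $F$ and their images in $G$. Put
$$H=\{f\in V\mid f(1)=0\}.$$
Then $|V:H|=p$ and $H_G=1$. Also $H\neq 1$, since $f_1$ and $f_2$ are linearly independent. The elements of $R$ centralize $V$. If $g\in F\setminus R$, then $g^{pq}\in V\setminus H$, and so $H\gen{g}=V\gen{g}$. Hence $H$ is quasinormal in $G$.

Let $K\le H$ be a minimal quasinormal subgroup of $G$. It is not normal, so some $x_i$ does not normalize it. We have $\gen{x_i}\cap V=\gen{f_i}$. By (\ref{ded}), $KK^{x_i}=K\gen{f_i}$, and hence $f_i\in K^G$.

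Take $j\neq i$. For every coset $C$ of $C_i$, the subgroup $[K^G,x_j]$ contains the difference of the characteristic functions of $C$ and $Cx_j$. The $p^{n-1}$ cosets fall into $p^{n-2}$ orbits under $x_j$. So $[K^G,x_j]$ has rank at least $(p-1)p^{n-2}\ge 2$.

If $|K|=p$, then $1\prec K^G$, and Lemma \ref{cover} (2) shows that $[K^G,x_j]$ is cyclic, a contradiction. Therefore $|K^G:K|=p$ by Lemma \ref{elementary}. Since $[K^G,x_j]<K^G$, the rank of $K$ is at least $(p-1)p^{n-2}$.
\end{proof}

\begin{cor}
Let $p$ be a prime. All minimal quasinormal subgroups of all finite $p$-groups have order $p$ if and only if $p=2$.
\end{cor}

\begin{proof}
Minimal normal subgroups of a finite $p$-group have order $p$. Now apply Theorems \ref{minimal} and \ref{example}.
\end{proof}

\begin{cor}\label{modular}
Let $H$ be minimal among the non-trivial modular subgroups of a finite group $G$. Then $H$ is a minimal normal subgroup of $G$, or $H$ is elementary abelian.
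\end{cor}

\begin{proof}
Normal subgroups are modular, so we may assume that $H_G=1$. We use the notation of Theorem \ref{schmidt}. The subgroup lattice of $G$ is the direct product of the lattices of the coprime factors, so each $Q_i$ is modular in $G$. If $r\ge 1$, then $H=Q_1$ has prime order. If $r=0$, then $H$ is a minimal quasinormal subgroup of $G$, and Theorem \ref{minimal} applies.
\end{proof}

\end{document}
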